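\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Alt}{\operatorname{Alt}(5)}
\newcommand{\Sym}{\operatorname{Sym}(5)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bl}{\mathbin{\#}}

\begin{document}

\title{Regular Apeirohedra in Euclidean 4-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular apeirohedron is an infinite discrete skeletal polyhedron whose symmetry group is transitive on the flags. We classify the regular apeirohedra that span euclidean $4$-space $\E^4$, a problem posed by McMullen and Schulte. Up to similarity, those with an affinely irreducible group are 56 individual apeirohedra, 16 families with a real parameter, and 4 families with a rational parameter. Those with a reducible group are blends, and we list these as well.
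\end{abstract}

\maketitle

\section{Introduction}

This paper enumerates the regular apeirohedra in euclidean $4$-space $\E^4$. These are infinite polyhedra in the skeletal sense of Gr\"unbaum~\cite{gr}, so their faces may be planar or skew, finite or infinite. In ordinary space the corresponding list is due to Gr\"unbaum and Dress~\cite{d}, with a short proof by McMullen \& Schulte~\cite[Section 7E]{arp}.

In $\E^4$, McMullen classified the regular polytopes and apeirotopes of full rank~\cite{m1}, the finite regular polyhedra~\cite{m2} (see also Arocha, Bracho \& Montejano~\cite{abm}), and the regular apeirotopes of rank $4$~\cite{m3}. The apeirohedra are the remaining case. Their enumeration was posed in \cite[Section 8]{ms}, where it is judged likely to be rather hard. Examples are known, such as blends, facets of apeirotopes of higher rank, and the constructions indicated in \cite{ms}. As far as we know, no complete list has appeared. We show that there are precisely 56 individual apeirohedra and 20 families with an irreducible group, and we determine all blends (Theorem~\ref{main}).

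Our approach is the one used by Pellicer \& Schulte~\cite{ps1,ps2} for regular polygonal complexes in $\E^3$, which builds on \cite{arp}. The generators are sorted by their mirror vector, located inside the finite special group, and related by operations that keep the group fixed. The quaternion description in Section~\ref{mirr} follows \cite{m2}. The main additional difficulty in $\E^4$ is that many admissible generating sets give too large a vertex stabilizer, so that vertices coincide. We decide each case by studying the action on the vertices modulo translations.

Section~\ref{basic} collects the tools, and Section~\ref{red} treats reducible groups. Section~\ref{mirr} lists the candidates with an irreducible group. These are tested in Sections~\ref{refl}--\ref{last}, and Section~\ref{enum} assembles the results.

\section{Terminology and basic facts}\label{basic}

A \emph{polyhedron} consists of points (\emph{vertices}), line segments (\emph{edges}), and finite or infinite polygons with distinct vertices (\emph{faces}). We require that the edge graph and all vertex-figures are connected, that each edge lies in exactly two faces, and that each compact set meets only finitely many faces. An \emph{apeirohedron} is an infinite polyhedron. Unless we are speaking of components of a blend, the vertices affinely span $\E^4$.

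A polyhedron is \emph{regular} if its symmetry group $G$ is flag-transitive. Then $G$ is simply flag-transitive. It is generated by involutions $R_0,R_1,R_2$, where $R_j$ changes only the element of rank $j$ in a base flag, and $R_0R_2=R_2R_0$. Take the base vertex as origin $o$, and let $e$ be the other end of the base edge. With maps acting on the left,
\begin{equation}\label{data}
R_0x=r_0x+e,\quad R_1=r_1,\quad R_2=r_2,\qquad r_0e=-e,\quad r_2e=e,
\end{equation}
where the $r_j$ are orthogonal maps. Two regular polyhedra are similar if and only if their data $(r_0,r_1,r_2,e)$ are similar. The \emph{mirror vector} lists the dimensions of the fixed spaces $\Fix R_j$. The \emph{special group} is $G_*=\gen{r_0,r_1,r_2}$. We write
\[ D=\gen{r_1,r_2},\qquad g=r_1r_2,\qquad q=\text{the order of } g, \]
and $G_o$ for the stabilizer of the base vertex.

\begin{lemma}\label{crit}
Let $R_0,R_1,R_2$ be involutions as in \eqref{data}, with $R_0R_2=R_2R_0$. Suppose that they generate a discrete group $G$ and that $Go$ spans the space. Then they are the generators of a regular polyhedron if and only if
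\begin{itemize}
\item[(E)] $q\geq3$, and $e$ has $q$ distinct images under $\gen g$;
\item[(V)] $G_o=D$.
\end{itemize}
\end{lemma}

\begin{proof}
In a regular polyhedron, $G_o$ is simply transitive on the flags of the vertex-figure, which is a polygon on the neighbors of $o$. This gives (E) and (V).

Conversely, take the images under $G$ of $o$, of the segment $[o,e]$, and of the path through the points $(R_0R_1)^jo$. A power of $R_0R_1$ that fixes one of these points fixes them all, so the path is a polygon. By (E) and (V), the base edge has stabilizer $\gen{R_0,R_2}$. It therefore lies in just the base face and its image under $R_2$. These differ because $q\geq3$. The vertex-figure at $o$ is a $q$-gon.
\end{proof}

We use two operations that preserve $G$, $D$, (E) and (V). The first is the \emph{Petrie operation} $\pi\colon R_0\mapsto R_0R_2$, which is the operation $\lambda_0$ of \cite{ps2}. The second is $r_1\mapsto-r_1$, available when $4\mid q$ and $g^{q/2}=-1$.

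Suppose $G$ is infinite and $G_*$ is irreducible. By Bieberbach's theorems, $G_*$ is finite and the translations in $G$ form a lattice $T$ of rank $4$. Let $\Lambda$ be the additive group generated by $G_*e$. It contains all vertices. Each $\gamma\in G_*$ has a translation part $t(\gamma)\in\Lambda/T$, and
\[ G_o=\{\gamma\in G_*: t(\gamma)=0\}. \]
Thus $|G_*:G_o|$ is the number of classes of vertices modulo $T$. If $\Fix D=\{o\}$, then $o$ is a rational point with respect to $T$, so $\Lambda$ is a lattice.

\begin{lemma}\label{tools}
In this situation the following hold.
\begin{itemize}
\item[(a)] Given a presentation of $G_*$ on the linear parts of generators of $G$, the relators evaluate in $G$ to translations whose $G_*$-images generate $T$.
\item[(b)] If $-1\in D$, then $2\Lambda\subseteq T$.
\item[(c)] If $\det(1-g)=1$, then $G_o$ contains the normalizer of $\gen g$ in $G_*$.
\item[(d)] Let $T'$ be a $G_*$-invariant lattice, and let $c$ be a point with $R_jc-c\in T'$ for all $j$. Then $\gamma c-c\in T'$ for all $\gamma\in G_o$.
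\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $G_*=G/T$. For (b), multiply the point reflections in $o$ and in another vertex. In (c), $o$ is the only fixed point of $g$ on $\E^4/T$. In (d), all of $G$ fixes $c$ modulo $T'$.
\end{proof}

Finally, let a group with given generators act faithfully on a product of two spaces, inducing groups $G_1$ and $G_2$. Their \emph{common quotient} $K$ is obtained by imposing the relations of both. By Goursat's lemma, the group consists of the pairs in $G_1\times G_2$ that agree in $K$.

\begin{lemma}\label{gour}
Suppose two generators $A,B$ generate the stabilizer of $o_i$ in $G_i$, and that this is dihedral of order $2m_i$ $(i=1,2)$. Then $\gen{A,B}$ is the stabilizer of $(o_1,o_2)$ if and only if its image in $K$ has order $2\gcd(m_1,m_2)$.
\end{lemma}

\begin{proof}
If the image has order $n$, then the stabilizer has order $4m_1m_2/n$. The group $\gen{A,B}$ has order $2\operatorname{lcm}(m_1,m_2)$.
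\end{proof}

\section{Apeirohedra with a reducible group}\label{red}

Let $G_*$ be reducible, and split $\E^4$ into irreducible subspaces. The data \eqref{data} split accordingly into \emph{components}, and the apeirohedron is their \emph{blend}, written with $\#$. Each component of $e$ is non-zero.

In each component the joint eigenspaces of $r_0,r_2$ have dimension at most $1$. So a component is determined up to scale by its linear part. The blend spans $\E^4$ precisely when no two linear parts are equivalent. The relative scales are free parameters. The possible components are as follows.

In dimension $1$ they are the segment $\{\,\}$ and the apeirogon $\{\infty\}$, both with $r_2=1$. In dimension $2$ they are the polygons $\{s\}$ with real $s>2$ (where $r_2=1$), the figures $\{p,q\}$ with $1/p+1/q=1/2$ (where $r_0=-r_2$), and their Petrie duals $\{p,q\}^\pi$ (where $r_0=-1$). These need not be discrete. We call the last two kinds \emph{planar}.

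In dimension $3$ the linear group is finite, because $G$ is virtually abelian and an infinite virtually abelian subgroup of $\mathrm O(3)$ has an invariant line. Up to signs, the $r_j$ are therefore the generating reflections of one of the nine classical regular polyhedra. The signs give six mirror vectors. The vectors $(2,2,2)$ and $(1,2,2)$ yield the 18 finite regular polyhedra. The other four yield unbounded components, and the crystallographic ones are the 12 pure apeirohedra of $\E^3$ \cite[Section 7E]{arp}.

By Bieberbach's theorems, $G$ acts with finite kernel as a crystallographic group on the sum of the unbounded components. The character of $G_*$ on this sum is rational, so Galois conjugation permutes these components. Hence either each has a crystallographic group, or there are two conjugate planar components and $q\in\{5,8,10,12\}$. The crystallographic planar components are $\{4,4\}$, $\{3,6\}$, $\{6,3\}$ and their Petrie duals. A polygon $\{s\}$ must be blended with one of these six, since $r_2\ne1$. Then $s$ is rational, because the kernel is finite.

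Condition (E) holds in all the resulting blends, and a component $\{\,\}$ does not affect (V). Three cases remain.

\medskip\noindent{\bf Case 1: $\mathcal Q\bl X$, where $X=\{\infty\}$, or $\mathcal Q$ is planar and $X=\{s\}$.}
Here $G_o\subseteq D(\mathcal Q)\times\gen{r_1|_X}$. If $\mathcal Q$ has odd valency, this product is $D$.

Let the valency be even. We must exclude an element that acts trivially on $\mathcal Q$ and as $r_1$ on $X$. It suffices to find a homomorphism $G(\mathcal Q)\to\{\pm1\}$ with $R_1\mapsto-1$ and $R_2\mapsto1$, and also $R_0\mapsto-1$ if $X=\{s\}$. Such a homomorphism factors through $G(X)$ as well.

For $\{4,4\}$, $\{3,6\}$, $\{3,4\}$ it exists by the Coxeter presentation. For $\{4,6|4\}$, $\{6,4|4\}$, $\{6,6|3\}$ it exists because $R_1$ occurs an even number of times in each defining relator. For mirror vector $(1,2,1)$ take the determinant. For the tetravalent apeirohedron with mirror vector $(1,1,1)$ take the sign character of its special group $\operatorname{Sym}(4)$. The other $\mathcal Q$ of even valency are Petrie duals of these. So (V) always holds.

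\medskip\noindent{\bf Case 2: two crystallographic planar components.}
There are 15 pairs, forming nine classes under $\pi$. We apply Lemma~\ref{gour} to $R_1,R_2$. For eight classes, the relations of both components hold in the dihedral group $\gen{R_1,R_2}$ of order $2\gcd(q_1,q_2)$, when $R_0$ is given the following value:
\[
\begin{array}{l|c}
\{4,4\}\bl\{3,6\} & R_1\\
\{4,4\}\bl\{3,6\}^\pi & R_1R_2\\
\{3,6\}\bl\{6,3\},\ \ \{3,6\}\bl\{6,3\}^\pi & R_2\\
\{4,4\}\bl\{6,3\},\ \ \{4,4\}\bl\{6,3\}^\pi,\ \ \{4,4\}\bl\{4,4\}^\pi,\ \ \{6,3\}\bl\{6,3\}^\pi & 1
\end{array}
\]
So these satisfy (V). For $\{3,6\}\bl\{3,6\}^\pi$, the generators $R_0,R_1,R_0R_2$ make $K$ a quotient of the Coxeter group $[3,3]$. Its Coxeter element has order $4$, but has trivial sixth power in $K$. This forces $R_2=1$ in $K$, so (V) fails.

\medskip\noindent{\bf Case 3: two conjugate planar components.}
Conjugation preserves the property $r_0=-1$. So the blend is one of
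\begin{equation}\label{conj}
\{\tfrac{10}3,5\}\bl\{10,\tfrac52\},\quad \{\tfrac83,8\}\bl\{8,\tfrac83\},\quad
\{\tfrac52,10\}\bl\{5,\tfrac{10}3\},\quad \{\tfrac{12}5,12\}\bl\{12,\tfrac{12}5\}
\end{equation}
or the Petrie dual of one of them. The vertices lie in the lattice $\Z[g]e$, so $G$ is discrete. Also $G_*=\pm D$, which equals $D$ when $q$ is even. If $q=5$, then $D$ acts trivially on $\Z[g]e/(1-g)\Z[g]e\cong\F_5$, while $R_0$ interchanges $o$ and $e$. Hence $G_o=D$ here too.

\begin{theorem}\label{blends}
The regular apeirohedra in $\E^4$ with a reducible group are:
\begin{itemize}
\item[(i)] $\mathcal Q\bl\{\,\}$, with $\mathcal Q$ one of the 12 pure apeirohedra in $\E^3$;
\item[(ii)] $\mathcal Q\bl\{\infty\}$, with $\mathcal Q$ one of these 12 or one of the 18 finite regular polyhedra;
\item[(iii)] $\mathcal Q\bl\{\,\}\bl\{\infty\}$, and $\mathcal Q\bl\{s\}$ with rational $s>2$, with $\mathcal Q$ one of the six regular apeirohedra in $\E^2$;
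\item[(iv)] the 14 blends of two distinct regular apeirohedra in $\E^2$ other than $\{3,6\}\bl\{3,6\}^\pi$;
\item[(v)] the four blends \eqref{conj} and their Petrie duals.
\end{itemize}
\end{theorem}

\section{Mirror vectors for an irreducible group}\label{mirr}

From now on $G_*$ is irreducible, so its elements have integral characteristic polynomials. Let $d_{\pm\pm}$ be the dimensions of the joint eigenspaces of $(r_0,r_2)$. The vector $e$ gives $d_{-+}\geq1$.

Each joint eigenspace meets both eigenspaces of $r_1$ trivially. At least three joint eigenspaces are non-zero, since otherwise $G_*$ is generated up to sign by two involutions and is reducible. So the $d_{\pm\pm}$ all equal $1$, or they are $2,1,1,0$ in some order and $\dim\Fix r_1=2$.

If $0\ne x\in\Fix D$, then $x-r_0x$ is a non-zero vector of the $(-,+)$-eigenspace. When $d_{-+}=1$, a multiple of $x$ is then fixed by $G$, and $G$ is finite. Thus $d_{-+}=2$ or $\Fix D=\{o\}$. The operation $\pi$ interchanges $d_{+-}$ and $d_{--}$. Up to $\pi$, this leaves six types:
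\[
\begin{array}{c|c|c|c|c|c}
\text{type}&(d_{++},d_{-+},d_{+-},d_{--})&\text{mirror vector}&r_0&r_2&e\\ \hline
\mathrm I&(1,1,1,1)&(2,1,2)&&&\\
\mathrm{II}&(1,1,1,1)&(2,2,2)&&&\\
\mathrm{III}&(1,1,2,0)&(3,2,2)&\rho&-\rho\rho'&u\\
\mathrm{IV}&(1,2,1,0)&(2,2,3)&-\rho\rho'&\rho&\perp u,u'\\
\mathrm V&(0,1,2,1)&(2,2,1)&\rho\rho'&-\rho&u\\
\mathrm{VI}&(0,2,1,1)&(1,2,2)&-\rho&\rho\rho'&\perp u,u'
\end{array}
\]
Here $\rho,\rho'$ are hyperplane reflections with perpendicular unit normals $u,u'$. Types I, II and VI are closed under $\pi$.

Some joint eigenspace is a line, so only scalars commute with $G_*$. Consequently the invariant rational structure is unique up to scale, and the direction of $e$ must be rational in type VI. We now attach to each triple $(r_0,r_1,r_2)$ a \emph{symbol} that determines it up to congruence.

\subsection{Type I}
Let the unit vector $n$ span $\Fix r_1$. Irreducibility means that all coordinates of $n$ in the joint eigenbasis are non-zero. For $k=r_0,r_2,r_0r_2$ put
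\[ \kappa_k=\operatorname{tr}(r_1k)=2\gen{n,kn}\in\{0,\pm1\}. \]
The symbol is $\kappa=(\kappa_{r_0},\kappa_{r_2},\kappa_{r_0r_2})$. The squared coordinates of $n$ are $\frac18(2\pm\kappa_{r_0}\pm\kappa_{r_2}\pm\kappa_{r_0r_2})$, with an even number of minus signs. They are positive precisely when at most one entry of $\kappa$ is non-zero, or the product of the entries is $1$.

\subsection{Type II}
Write $(m,n)$ for the class of rotations with angles $2\pi/m$ and $2\pi/n$. Write $\Phi_m$ for the class whose characteristic polynomial is the cyclotomic polynomial $\Phi_m$.

Identify $\E^4$ with the quaternions, with imaginary units $i_1,i_2,i_3$. We may assume that the involutions in $\gen{r_0,r_2}$ are $k_j\colon z\mapsto i_jzi_j^{-1}$. Also $r_1z=xzy^{-1}$ for pure unit quaternions $x,y$. The rotation angles $\theta,\theta'$ of $r_1k_j$ satisfy
\[ \cos\theta+\cos\theta'=2x_jy_j,\qquad \cos\theta\cos\theta'=x_j^2+y_j^2-1. \]
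Put $X_j=x_j^2$ and $Y_j=y_j^2$, so that $\sum X_j=\sum Y_j=1$. The crystallographic classes, up to sign, give these pairs $\{X_j,Y_j\}$:
\[
\begin{array}{cccccc}
(1,1)&(1,2)&(1,3)&(1,4)&(1,6)&(3,4)\\
\{1,1\}&\{0,0\}&\{\frac14,\frac14\}&\{\frac12,\frac12\}&\{\frac34,\frac34\}&\{\frac{2\pm\sqrt3}4\}\\[6pt]
(4,4)&(3,3)&(3,6)&\Phi_8&\Phi_{12}&\Phi_5\\
\{1,0\}&\{1,\frac14\}&\{\frac34,0\}&\{\frac12,0\}&\{\frac14,0\}&\{\frac{3\pm\sqrt5}8\}
\end{array}
\]
An invariant subspace is spanned by some of $1,i_1,i_2,i_3$. So $G_*$ is reducible precisely when $X=Y$ (an invariant line) or some pair is $\{0,0\}$ (an invariant plane). We solve up to permuting indices and interchanging $X$ and $Y$.

If $X_1=1$, then $Y$ is $(0,\frac12,\frac12)$, $(0,\frac34,\frac14)$ or $(\frac14,\frac12,\frac14)$. If all entries are rational and less than $1$, then each pair is equal or contains $0$. This gives $X=(t,1-t,0)$ and $Y=(t,0,1-t)$ with $t=\frac14,\frac12,\frac34$. Irrational pairs must occur twice, and then the third pair is $\{0,0\}$ for $\sqrt3$, or $\{\frac14,\frac14\}$ for $\sqrt5$. Hence the classes of the three products $r_1k_j$ form one of the triples
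\begin{gather}
\{(4,4),\Phi_8,\Phi_8\},\quad \{(4,4),(3,6),\Phi_{12}\},\quad \{\pm(3,3),\Phi_8,\Phi_{12}\},\label{A}\\
\{\pm(1,3),(3,6),(3,6)\},\quad \{\pm(1,4),\Phi_8,\Phi_8\},\quad \{\pm(1,6),\Phi_{12},\Phi_{12}\},\label{B}\\
\{\pm(1,3),\pm\Phi_5,\pm\Phi_5\}.\label{C}
\end{gather}
Here $-(3,3)=(6,6)$, $-(1,3)=(2,6)$, $-(1,4)=(2,4)$, $-(1,6)=(2,3)$ and $-\Phi_5=\Phi_{10}$.

The three classes determine the triple $(r_0,r_1,r_2)$. Indeed, they determine $X,Y$ up to interchange, and the signs of the $x_jy_j$. Conjugation by $z\mapsto\bar z$ interchanges $x$ and $y$. Conjugation by the $k_j$, together with $(x,y)\mapsto(-x,-y)$, changes the sign of any pair $(x_j,y_j)$.

The symbol consists of the classes of $g$, $r_0r_1$ and $r_0r_2r_1$, and $\pi$ interchanges the last two. The condition $\Fix D=\{o\}$ says that $g$ is not in a class $(1,m)$.

\subsection{Types III--VI}
Put $s=r_1$, $h=-\rho\rho'$, and
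\[ M=\begin{pmatrix}\gen{u,su}&\gen{u,su'}\\ \gen{u',su}&\gen{u',su'}\end{pmatrix}. \]
Irreducibility means that $u,u',su,su'$ are independent and $M_{12}\ne0$. The first condition says that the eigenvalues of $M$ lie in $(-1,1)$. These eigenvalues are the cosines of the rotation angles of $sh$.

The symbol is $[2M_{11},2M_{22},4M_{12}^2]$. Its entries are integers, being up to sign the traces of $\rho s$, $\rho's$ and $\rho s\rho's$. There are eleven possibilities:
\[
\begin{array}{c|ccccccc}
\text{symbol}&[0,0,1]&[0,0,2]&[0,0,3]&\begin{matrix}[-1,0,1]\\ [0,-1,1]\end{matrix}&\begin{matrix}[1,0,1]\\ [0,1,1]\end{matrix}&\begin{matrix}[1,-1,1]\\ [-1,1,1]\end{matrix}&\begin{matrix}[1,-1,2]\\ [-1,1,2]\end{matrix}\\ \hline
sh&(3,6)&\Phi_8&\Phi_{12}&\Phi_5&\Phi_{10}&\Phi_8&\Phi_{12}
\end{array}
\]
For $[1,-1,\beta]$ we use unnormalized coordinates in which
\begin{equation}\label{F4}
u=(1,1,0,0),\qquad sx=(x_3,x_2,x_1,-x_4),
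\end{equation}
and $u'=(0,0,1,-1)$ if $\beta=1$, or $u'=(1,-1,-1,1)$ if $\beta=2$. Then $G_*$ contains $-1$, and it is the Weyl group $W(B_4)$ of order $384$ or $W(F_4)$ of order $1152$, respectively. Replacing $s$ by $-s$ gives $[-1,1,\beta]$.

In the explicit models below, discreteness and (E) can be read off from the generators. We mention them only where there is something to prove.

\section{Apeirohedra with mirror vector $(3,2,2)$ or $(2,2,3)$}\label{refl}

Let $H=\gen{h,s}$ and $u_k=(sh)^ku$, so that $hu_k=u_{-k}$ and $su_k=u_{1-k}$. Put $y_k(x)=2\gen{x,u_k}$, and let $R$ be the reflection in the hyperplane $y_0=1$.

In type III the generators are $(R,s,h)$, and the base vertex is the origin. In type IV, $R_0R_1$ has a unique fixed point, which is fixed by both $R_0$ and $R_1$. Taking it as origin, the generators become $(h,s,R)$. The base vertex is then any point $v$ of the line
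\[ L=\Fix s\cap\Fix R. \]
On $L$ we have $y_0=y_1=1$ and $y_k=y_{1-k}$. We use $\lambda=y_2(v)$ as the parameter. Both types have the group $G=\gen{H,R}$.

The number $\gen{u_0,u_k}$ is the upper left entry of the $k$-th Chebyshev polynomial of $M$. For
\begin{equation}\label{good}
[0,0,1],\quad[0,0,2],\quad[-1,0,1],\quad[0,-1,1],
\end{equation}
it follows that the inequalities $y_k\leq1$ define a Coxeter polytope $\Delta$. It is a product of two triangles, a cube, or (in the last two cases) the simplex $\widetilde A_4$. Then $G=W\rtimes H$, where $W$ is the reflection group with fundamental domain $\Delta$.

For the other seven symbols, $\gen{u_0,u_k}=\frac12$ for some $k\leq3$. Conjugating the reflection in $y_k=1$ by $R$ then gives a reflection that fixes the origin and is not in $H$. Thus in type III, (V) holds precisely for the symbols \eqref{good}.

Now consider type IV. Here $|D|=8$ if $M_{11}=0$, and $|D|=12$ otherwise. Condition (V) implies (E). To see this, let $N\subseteq\gen g$ be the subgroup fixing $e$. By (V), $R_0$ normalizes $N\gen{R_2}$. Since $R_0$ commutes with $R_2$ and $\det r_2=-1$, it normalizes $N$. So $N$ is normal in $G$, fixes every vertex, and is trivial.

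\medskip\noindent{\bf Case 1: the symbols \eqref{good}.}
Exclude the points $v$ lying on a mirror of $W$ that does not contain $L$. Any other $v$ is $W$-equivalent to a point $v'$ on exactly two facets of $\Delta$. Then (V) holds if and only if the stabilizer of $v'$ in $H$ has order $2$.

For $[0,0,2]$ we have $(y_0,\dots,y_3)=(1,1,\lambda,-\lambda)$. The excluded values are the odd integers. Otherwise $v'$ lies on the facets $0$ and $1$, and this pair has stabilizer $\gen s$.

For the simplex, the barycentric coordinates $(1-y_k)/5$ of $v$ are $0,0,t,1-2t,t$, where $t=(1-\lambda)/5$. The excluded values are those with $2t\in\Z$. Any pair of facets has a stabilizer of order $2$ in $H$.

For $[0,0,1]$, the barycentric coordinates $(1-y_k)/3$ with $k=0,2,4$ are $0,t,1-t$, where $t=(1-\lambda)/3$. We must exclude $t\in\Z$. As $t$ runs modulo $3$ through $(0,1)$, $(1,2)$, $(2,3)$, the point $v'$ lies on the facets $\{0,1\}$, $\{4,3\}$, $\{2,5\}$. Only the last pair has a stabilizer of order $4$, and this fixes $v'$ only when $t\equiv\frac52\pmod 3$.

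\medskip\noindent{\bf Case 2: $[0,0,3]$.}
Here $u_0-u_2=u_{-2}$, so $\rho\in G$. Since $-1\in H$, the group $G$ is the product of two affine Weyl groups $\widetilde G_2$, extended by the interchange $s$. Thus (V) holds when the first component of $v$ lies on only one mirror of $\widetilde G_2$. The other mirrors meet the line $y_0=1$ where $\lambda\in\Z$ or $2\lambda-1\in3\Z$.

\medskip\noindent{\bf Case 3: $[1,0,1]$ and $[0,1,1]$.}
The hyperplanes $y_k=1$ with $k$ even bound a simplex $\widetilde A_4$, which gives the translation by $5u$. The hyperplanes $y_0=\pm1$ give the translation by $2u$. So $\rho\in G$, and $G$ is the root lattice $A_4$ extended by $\pm\Sym$.

Since $u_{-2}=-u_3$, the line $L$ lies in the mirror $y_3=0$. For $[0,1,1]$ this reflection is not in $D$, so (V) fails.

For $[1,0,1]$, take $u_0,-u_1,u_2,-u_3$ as the standard simple roots. Then
\[ v=(p,\,p-1,\,p,\,p-\lambda,\,p-\lambda),\qquad 5p=1+2\lambda. \]
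If $\lambda\in\Z$, the stabilizer is too large. Otherwise the permutations fixing $v$ modulo $\Z^5$ form a group of order $12$. The negative of a permutation does so only if $2p,2\lambda\in\Z$, that is, if $\lambda\in-\frac12+5\Z$.

\medskip\noindent{\bf Case 4: $[\pm1,\mp1,\beta]$.}
Use \eqref{F4}, scaled so that $R$ has mirror $x_1+x_2=1$. For $[1,-1,\beta]$, the group $D$ contains the reflection in $x_4=0$.

Let $\beta=1$. Then $v=(\lambda,1-\lambda,\lambda,0)$. The group $G$ contains the reflections in all hyperplanes $x_i\in2\Z$, so (V) fails for $\lambda\in\Z$. For $\lambda\notin\Z$, note that the generators fix $c=(0,1,0,1)$ modulo $T'=2\Z^4+\Z(1,1,1,1)$. Hence the linear part of an element fixing $v$ fixes $v-c=(\lambda,-\lambda,\lambda,-1)$ modulo $T'$. No coordinate of $v-c$ is an even integer, but one coordinate of $v-c+(1,1,1,1)$ is. So $v-c$ is fixed modulo $2\Z^4$. Just $12$ signed permutations do this, and (V) holds.

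Let $\beta=2$. As in Case 2, $\rho\in G$. So $G$ is the affine Weyl group with mirrors $x_i\in\Z$, $x_i\pm x_j\in\Z$ and $\sum\pm x_i\in2\Z$, and its point stabilizers are generated by reflections. The mirrors containing $L$ generate $D$. The point $v=(1-\lambda,\lambda,1-\lambda,0)$ lies on a further mirror precisely when $2\lambda\in\Z$ or $3\lambda\in2\Z$.

For $[-1,1,\beta]$ the group $G$ is unchanged, but $L$ consists of the points $(1,0,-1,x_4)$. It lies in the mirror $x_2=0$, whose reflection is not in $D$. So (V) fails.

\begin{theorem}\label{reflthm}
The apeirohedra of type {\rm III} are the four with symbols \eqref{good}. Those of type {\rm IV} form eight families, in which $\lambda$ is any real number outside the following set:
\[
\begin{array}{c|c||c|c}
[0,0,1]&(1+3\Z)\cup(\frac52+9\Z)&[-1,0,1],\ [0,-1,1]&1+\frac52\Z\\[2pt]
[0,0,2]&1+2\Z&[1,0,1]&\Z\cup(-\frac12+5\Z)\\[2pt]
[0,0,3]&\Z\cup(\frac12+3\Z)&[1,-1,1]&\Z\\[2pt]
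&&[1,-1,2]&\frac12\Z\cup\frac23\Z
\end{array}
\]
\end{theorem}

\section{Apeirohedra with an icosahedral special group}\label{ico}

We next treat all remaining symbols for which $5$ divides $|G_*|$. Realize $\E^4$ as the hyperplane $\sum x_i=0$ in $\mathbb R^5$. Let $Q$ be its lattice of integral vectors, with dual $Q^*$. In every case $\Alt\subseteq G_*\subseteq\pm\Sym$.

Every $\Alt$-invariant lattice is a multiple of $Q$ or $Q^*$ (see \cite{bb}), and $Q/pQ$ is irreducible for $p\ne5$. Let $\Gamma$ be the group of maps $\operatorname{sgn}(\sigma)\sigma$ with $\sigma\in\Sym$. We use standard facts about group cohomology \cite{br}.

\begin{lemma}\label{split}
Suppose that $-1\in G_*$, or $3\nmid|\Lambda/T|$, or $3\mid|G_o|$. Then $G_*$, acting on $\E^4/T$ via $G$, has a fixed point $c$. Thus $t(\gamma)=c-\gamma c$, and $G_o$ is the stabilizer of $c$ under the linear action of $G_*$.
\end{lemma}

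\begin{proof}
The obstruction for $\Alt$ lies in $H^2(\Alt,T)$, and can be tested on Sylow subgroups. Its $2$-part vanishes because $T\otimes\Z_2$ is free over the Klein four-group. Its $5$-part vanishes because a $5$-cycle has no eigenvalue $1$. Each of the three hypotheses kills its $3$-part. So $\Alt$ has fixed points on $\E^4/T$. Their number is $1$ or $5$, and the $2$-group $G_*/\Alt$ fixes one of them.
\end{proof}

\begin{lemma}\label{fail}
Under a hypothesis of Lemma~\ref{split}, {\rm(V)} fails if $q=10$, and also if $q=5$ and $D\subseteq\Alt$.
\end{lemma}

\begin{proof}
If $q=10$, then $\det(1-g)=1$, so $c=0$. Let $q=5$. If $T=Q$, the fixed points of $g$ form $Q^*/Q$, which $\Alt$ fixes pointwise. If $T=Q^*$, they are the multiples of $\frac15(-2,-1,0,1,2)$, with coordinates ordered along the $5$-cycle. The involutions of $D$ negate these, so $c=0$. In all cases $\Alt\subseteq G_o$.
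\end{proof}

\begin{lemma}\label{three}
Let $G_*\subseteq\Gamma$ and $3\nmid|D|$. There is a cocycle $f\colon G_*\to Q/3Q$ that vanishes on $D$ and on no element of order $3$. The vector $f(r_0)$ is non-zero, is negated by $r_0$, and is fixed by $r_2$. If $e\in Q$ and $e\equiv\pm f(r_0)$, then $3\nmid|G_o|$.
\end{lemma}

\begin{proof}
As a $\Gamma$-module, $\F_3^5$ is the direct sum of $Q/3Q$ and the sign module. The first cohomology of the sign module is zero. So Shapiro's lemma gives
\[ H^1(\Gamma,Q/3Q)=H^1(\operatorname{Sym}(4),\operatorname{sgn})=\F_3. \]
A non-zero class stays non-zero on each Sylow $3$-subgroup, and becomes zero on $D$. This gives $f$. The statements on $f(r_0)$ follow from $G_*=\gen{D,r_0}$ and $r_0^2=(r_0r_2)^2=1$. If $e\equiv\pm f(r_0)$, then $\pm f$ agrees with the translation part modulo $3Q$ on the generators of $G$, and hence everywhere.
\end{proof}

\subsection{Types I and II}
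Take $r_0=\epsilon_0(13)(24)$ and $r_2=\epsilon_2(12)(34)$. For $(\epsilon_0,\epsilon_2)=(+,+),(-,+),(+,-),(-,-)$, respectively,
\[ e=(1,1,-1,-1,0),\quad(1,1,1,1,-4),\quad(1,-1,-1,1,0),\quad(1,-1,1,-1,0). \]
The choice $r_1=-(15)$ gives $\kappa=(\epsilon_0,\epsilon_2,\epsilon_0\epsilon_2)$. The choices $r_1=-\epsilon_2(15)(34)$ and $r_1=\epsilon_1(15)(23)$ give, up to $\pi$, all symbols from \eqref{C}.

\smallskip
\emph{The case $r_1=-(15)$ or $-\epsilon_2(15)(34)$.} Here $|D|=12$. Lemma~\ref{tools}(d) applies with $T'=2Q$ and $c=(0,0,1,-1,0)$, because $e\equiv(1,1,1,1,0)$ modulo $2$. So $G_o$ preserves $\{3,4\}$. This proves (V) when $G_*$ is $\pm\Alt$ or $\Gamma$. That covers the three symbols with $g$ in $(2,6)$, and $\kappa=(1,1,1)$.

For the other $\kappa$ we have $-1\in G_*\setminus D$, and we apply Lemma~\ref{split}. Since $\Fix D=\{o\}$, the order of $c$ divides $|D|$ and is prime to $5$. So we may regard $c$ as a vector with coordinates in $\mathbb Q/\Z$. Invariance under $-(15)$ gives $2c_2=2c_3=2c_4=0$ and $c_5=-c_1$. Invariance under $r_2$ gives $c_1=\pm c_2$. Hence $2c=0$ and $-1\in G_o$, so (V) fails.

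\smallskip
\emph{The case $r_1=\epsilon_1(15)(23)$.} If $\epsilon_1=-\epsilon_2$, then $q=10$ and Lemma~\ref{fail} applies. It also applies if $\epsilon_1=\epsilon_2=+$ and $\epsilon_0=-$.

If all signs are $+$, then $G_*=\Alt$. The $(-,+)$-eigenspace in $Q/3Q$ is spanned by $e$, so Lemma~\ref{three} gives $3\nmid|G_o|$. Hence $G_o=D$.

If $\epsilon_1=\epsilon_2=-$, use Lemma~\ref{tools}(d) with $T'=5Q^*$, the lattice of vectors in $Q$ whose coordinates are congruent modulo $5$. Take $c=m(1,-1,2,-2,0)$, with $m=-1$ if $\epsilon_0=+$ and $m=2$ if $\epsilon_0=-$. The coordinates of $c$ are the five residues. So its stabilizer modulo $T'$ in $G_*=\pm\Alt$ has order $10$, and (V) holds.

\subsection{Type V}\label{icoV}
In type V the symbols with first entry $-1$ violate (E), since $q=6$ but $g^3e=e$. For the others considered here, take $r_0=(12)(34)$, $r_2=-(12)$ and $e=(1,-1,0,0,0)$.

For $[0,1,1]$ we have $r_1=(15)(23)$, $G_*=\Gamma$ and $|D|=8$. Lemma~\ref{three} gives $3\nmid|G_o|$. Every proper overgroup of $D$ in $\Gamma$ has order divisible by $3$, so (V) holds.

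For $[0,-1,1]$ we have $r_1=-(15)(23)$ and $-1\in G_*\setminus D$. As above $2c=0$, and (V) fails.

For $[1,0,1]$ we have $r_1=(14)(35)$ and $|D|=12$, and again $2c=0$. So $e\equiv c-r_0c$ has order at most $2$ modulo $T$. But $(12)(35)\in D$, and $(R_0\,(12)(35))^3$ is the translation by $3e$. Hence $e\in T$ and $r_0\in G_o$, so (V) fails.

\subsection{Type VI}
Up to $\pi$, the symbol is $[0,\pm1,1]$, with $r_0=-(12)$, $r_2=(12)(34)$ and $r_1=\pm(15)(23)$. The lower sign gives $q=10$ and is excluded by Lemma~\ref{fail}. For the upper sign, $G_*=\Gamma$ and $q=5$, and
\begin{equation}\label{e5}
e=(a,a,b,b,-2a-2b)
\end{equation}
with coprime integers $a,b$. The element $(R_0R_1)^4$ is the translation by $(4a+b)(1,1,-1,0,-1)$. Therefore $(4a+b)Q\subseteq T\subseteq\Lambda\subseteq Q$.

If $3\nmid4a+b$, then (V) fails by Lemma~\ref{fail}. Suppose $5\nmid4a+b$, and let $\gamma\in\Gamma\setminus D$ normalize $\gen g$. Then $t(\gamma)$ is fixed by $g$, so its order divides $5$. As $5\nmid|\Lambda/T|$, we get $t(\gamma)=0$, and (V) fails again.

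Now let $15\mid4a+b$. The relation $(r_0r_1)^4=1$ shows that $f(r_0)$ in Lemma~\ref{three} has the form \eqref{e5}, with parameters satisfying $4a+b\equiv0\pmod3$. So $e\equiv\pm f(r_0)$ and $3\nmid|G_o|$. Moreover $e\in5Q^*\setminus5Q$. On $5Q^*/5Q$ the group $D$ acts trivially, while $R_0$ interchanges $o$ and $e$. Hence $G_o\subseteq\Alt$, and so $G_o=D$.

\begin{theorem}\label{icothm}
The apeirohedra of types {\rm I, II, V, VI} with $5\mid|G_*|$ are as follows.
\begin{itemize}
\item[I.] $\kappa=(1,1,1)$.
\item[II.] The symbols from \eqref{C} with $g$ in $(2,6)$; and those with $g$ in $\Phi_5$ whose other classes are $\{(1,3),\Phi_5\}$, $\{(1,3),\Phi_{10}\}$ or $\{(2,6),\Phi_5\}$.
\item[V.] $[0,1,1]$.
\item[VI.] $[0,1,1]$ with $15\mid4a+b$ in \eqref{e5}, and the Petrie duals $[1,0,1]$.
\end{itemize}
\end{theorem}

\section{Apeirohedra with mirror vector $(2,1,2)$ or $(2,2,2)$}\label{two}

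\subsection{Groups preserving a pair of planes}
Use complex coordinates $(z,w)$. Let $\omega=\exp(2\pi i/3)$ and $\eta=\exp(2\pi i/m)$, where $m\in\{3,4,6\}$. Define $m'$ by $1/m+1/m'=1/2$. Consider these generators, all with $e=(1,1)$:
\[
\begin{array}{c|c|c|c|l}
&R_0&r_2&r_1&\text{symbol}\\ \hline
\rm(a)&(1-w,1-z)&(\bar z,\bar w)&(-\bar z,\eta\bar w)&\text{\eqref{B}, } g\text{ in }(2,m)\\
\rm(b)&(1-w,1-z)&(\bar z,\bar w)&(-z,\eta\bar w)&\kappa=(0,\eta+\bar\eta,0)\\
\rm(c)&(1-w,1-z)&(\bar z,\bar w)&(\omega\bar z,-\omega\bar w)&\text{\eqref{A}, } g\text{ in }(3,6)\\
\rm(d)&(1-\bar z,1-\bar w)&(w,z)&(\bar z,\eta\bar w)&\text{\eqref{B}, } r_0r_1\text{ in }-(1,m)\\
\rm(e)&(1-\bar z,1-\bar w)&(w,z)&(-\bar z,-\eta\bar w)&\text{\eqref{B}, } r_0r_1\text{ in }(1,m)\\
\rm(f)&(1-\bar z,1-\bar w)&(w,z)&(-\eta\bar z,-w)&\kappa=(\eta+\bar\eta,0,0)
\end{array}
\]
Up to $\pi$, they cover all remaining symbols of type I and all symbols from \eqref{B}.

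The subgroup $G_+$ of index $2$ that preserves both coordinate planes is generated by three involutions $A,B,C$. In (a)--(c) take $A=r_2$, $B=r_1$, $C=R_0BR_0$. In (d)--(f) take $A=R_0$, $B=r_1$, $C=r_2Br_2$. Except in (e), $G_+$ acts on the $z$-plane as a euclidean triangle group, with these defining relators:
\[
\begin{array}{ll}
\text{(a)}\ (AB)^2,\ (AC)^m,\ (BC)^{m'};&\text{(b)}\ (AB)^2,\ (AC)^m,\ (ABC)^{m'};\\
\text{(c)}\ (AB)^3,\ (AC)^6,\ (BC)^2;&\text{(d)}\ (AB)^2,\ (BC)^m,\ (AC)^{m'};\\
\text{(f)}\ (BC)^2,\ (AB)^m,\ (ABC)^{m'}.&
\end{array}
\]
The relators for the $w$-plane are obtained by interchanging $B$ and $C$.

In (a)--(c), the points $0$ and $1$ are distinct vertices of a fundamental triangle. So $G_o\subseteq G_+$, and we apply Lemma~\ref{gour} to $A,B$. In (c) the common quotient is $[3,3]$, where $\gen{A,B}$ has order $6$, as required. In (a) and (b) we obtain a quotient $\gen{A,B}$ of the required order by setting $A=B=C$ if $m=3$, and $C=1$ if $m=4$. If $m=6$, we set $C=B$ in (a) and $C=AB$ in (b). So (V) always holds.

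In (d)--(f), condition (V) says that $\gen{B,C}$ is the stabilizer of $o$ in $G_+$. We apply Lemma~\ref{gour} to $B,C$. In (d) with $m=3,4$, and in (f) with $m=4$, set $A=1$. In (f) with $m=6$, set $A=BC$. So (V) holds in these cases.

In (d) with $m=6$, the relators force $A=B=C$ in $K$. In (f) with $m=3$, $K$ is a quotient of $[3,3]$ in which the Coxeter element $ABC$ has trivial sixth power. This forces $B=C$. So (V) fails in both cases.

For $m=4,6$, case (e) comes from (d) by the operation $r_1\mapsto-r_1$. For $m=3$, the rotation subgroup of $G_+$ is generated by $AB=(z+1,\bar\omega w+1)$ and $AC=(\bar\omega z+1,w+1)$. Each of its elements $(\omega^jz+t_1,\omega^kw+t_2)$ satisfies $t_1\equiv t_2\equiv-j-k$ modulo $1-\omega$. Those fixing $o$ therefore lie in $\gen{BC}$, and (V) holds.

\subsection{The other symbols with a class $(4,4)$}
First let $g$ be in $(4,4)$. Up to $\pi$, the map $\gamma=r_0r_1$ is in $\Phi_8$ or $\Phi_{12}$. From $g^2=-1$ we get $r_2\gamma r_2=-\gamma$. So $G_*=\gen\gamma D$, and $\Lambda=\Z[\gamma]e$ is a copy of a cyclotomic ring.

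The point $c=(1-\gamma)^{-1}e$ is fixed by $R_0$ and $R_1$, and $c-r_2c=2\gamma(1-\gamma^2)^{-1}e$. Apply Lemma~\ref{tools}(d) with $T'=2(1-\gamma^2)^{-1}\Lambda$. If $\gamma^j\in G_o$, then $2$ divides $(1-\gamma^j)(1+\gamma)$ in $\Z[\gamma]$. In both rings this forces $\gamma^j=\pm1$. So (V) holds.

Now let $r_0r_1$ be in $(4,4)$, and $g$ in $\Phi_8$ or $\Phi_{12}$. Then $r_0gr_0=-g$, and $D$ has index $2$ in $G_*$. If $q=12$, Lemma~\ref{tools}(c) gives $r_0\in G_o$, so (V) fails. If $q=8$, then $G_*$ permutes the basis $e,ge,g^2e,g^3e$ of $\Lambda$ up to sign. The parity of the coordinate sum is preserved by $D$ and changed by $R_0$, so (V) holds.

\subsection{The symbols with a class $\pm(3,3)$}
Label the involutions of $\gen{r_0,r_2}$ so that $r_1k_1$ is in $\pm(3,3)$, $r_1k_2$ is in $\Phi_8$, and $r_1k_3$ is in $\Phi_{12}$. Then $(r_1k_2)^4=-1$. The group $G_*/\{\pm1\}$ is a quotient of $[3,4]$ in which $r_1k_2$ has order $4$ and the Coxeter element has order $6$. So it equals $[3,4]$, and $|G_*|=96$.

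If $g$ is in $(6,6)$, the normalizer of $\gen g$ has order $24$. So (V) fails by Lemma~\ref{tools}(c). In the other cases, the operation $r_1\mapsto-r_1$ lets us assume that $r_1k_1$ is in $(3,3)$. In a suitable orthonormal basis $f_1,\dots,f_4$, the map $k_j$ has mirror $\gen{f_1,f_{j+1}}$, and
\[
r_1=\frac12\begin{pmatrix}-1&0&1&\sqrt2\\0&-1&-\sqrt2&1\\1&-\sqrt2&1&0\\\sqrt2&1&0&1\end{pmatrix}.
\]
Let $K_j\in\gen{R_0,R_2}$ have linear part $k_j$. Move the origin to the common fixed point of $R_1$ and $K_2$. After scaling, $K_1x=k_1x+f_3$.

The group $G_*$ is defined by the relations of $\gen{k_1,k_2}$, by $r_1^2=(r_1k_1)^3=1$, and by the condition that $(r_1k_2)^4$ be a central involution. By Lemma~\ref{tools}(a), $T$ is generated by the images of $2f_3$. The lattice spanned by $f_1,f_3,r_1f_1,r_1f_3$ is $G_*$-invariant, and its squared lengths are integers. So the squared lengths in $T$ are multiples of $4$. The base vertex $v$ is the common fixed point of $R_1$ and the $K_j$ that equals $R_2$.

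If $q=8$, then $v=0$ and the edges have length $1$. The vertex $v$ and three consecutive neighbors are at mutual distances less than $2$. So there are at least four classes of vertices modulo $T$. Their number divides $|G_*:D|=6$, so (V) holds.

If $q=12$, then $v=\frac12(1,0,1,\sqrt2)$. The edges have squared length $2$, so $G_o\ne G_*$. Since $D$ is maximal in $G_*$, (V) holds.

If $q=3$, then $v=\frac16(1,-\sqrt2,3,0)$ and $|2v|^2=\frac43$. So $2v\notin T$, and $-1$ is not the linear part of an element of $G_o$. Every proper overgroup of the image of $D$ in $[3,4]$ contains the image of $(r_1k_2)^2$ or of $(r_1k_3)^3$. Both have square $-1$ in $G_*$, so (V) holds.

\begin{theorem}\label{twothm}
Let $5\nmid|G_*|$. The apeirohedra of type {\rm I} have $\kappa=(0,0,0)$, $(0,\pm1,0)$, $(1,0,0)$ or $(0,0,1)$. All symbols of type {\rm II} from \eqref{A} and \eqref{B} give apeirohedra, except those with $g$ in $(6,6)$, and those with $g$ in $\Phi_{12}$ that contain no class $\pm(3,3)$.
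\end{theorem}

\section{Apeirohedra with mirror vector $(2,2,1)$ or $(1,2,2)$}\label{last}

It remains to treat types V and VI with symbols $[0,0,\beta]$ and $[\pm1,\mp1,\beta]$.

\subsection{Type V}
For $[0,0,\beta]$ take
\[ R_0=(1-\bar z,-\eta\bar w),\qquad r_1=(w,z),\qquad r_2=(\bar z,-w), \]
where $\eta=\exp(2\pi i/m)$ and $m=3,4,6$ for $\beta=1,2,3$. Put
\[ X=R_0g^2=(z+1,\eta w),\qquad Y=r_1Xr_1=(\eta z,w+1). \]
Then $N=\gen{X,Y}$ is normalized by $D$, with $G=ND$ and $N\cap D=1$. So (V) holds if and only if $N$ has trivial stabilizer at $o$.

If $m=3$, each element $(\omega^jz+t_1,\omega^kw+t_2)$ of $N$ has $t_1\equiv k$ and $t_2\equiv j$ modulo $1-\omega$. So (V) holds. In general, the commutator of $X$ and $Y$ and its conjugates are the translations by $(1-\eta)(\eta^j,-\eta^k)$. These generate the translation by $(2,0)$ if $m=4$, and by $(1,0)$ if $m=6$. Comparing with $X^2$ or $X$, respectively, shows that (V) fails.

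The symbols $[-1,1,\beta]$ were excluded in Section~\ref{icoV}. For $[1,-1,\beta]$ use \eqref{F4}. Then $|D|=12$, and $D$ contains $J=\operatorname{diag}(-1,-1,-1,1)$.

If $\beta=2$, then $R_0Jr_2$ has a linear part of order $3$ that fixes $e$. So $3\Lambda\subseteq T$, and $|\Lambda/T|\leq81<96=|G_*:D|$.

If $\beta=1$, the element $Z=(R_0r_1)^2r_1r_2r_1R_0$ takes $o$ to $(1,1,1,1)$, and its linear part preserves the fourth axis. Hence $ZJZ^{-1}J$ is the translation by $(2,2,2,0)$, whose images generate $2\Z^4$. So $|\Lambda/T|\leq8<32=|G_*:D|$. Thus (V) fails for both values of $\beta$.

\subsection{Type VI}
For $[\pm1,\mp1,\beta]$ we have $-1\in D$ and $|G_*:D|\geq24$. So (V) fails by Lemma~\ref{tools}(b).

For $[0,0,3]$, the map $g$ is in $\Phi_{12}$, and $G_*$ contains $\rho$ and $s\rho's$. These generate a dihedral group of order $12$ on one of two planes interchanged by $g$. Its central involution conjugates $g$ to $-g=g^7$. So (V) fails by Lemma~\ref{tools}(c).

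\smallskip
For $[0,0,1]$ take
\begin{equation}\label{e6}
R_0=(a-\bar z,\ b\omega-w),\qquad r_1=(w,z),\qquad r_2=(\bar z,\omega^2\bar w),
\end{equation}
with coprime integers $a,b$. Here $q=6$, and (E) fails precisely when $a=b$.

The group $G_*$ has order $72$, and contains the normal subgroup $P$ of all maps $(\omega^jz,\omega^kw)$. On the generators $r_0$, $r_1$, $r_0r_2$ it is the group of the torus map $\{4,4\}_{(3,0)}$ \cite{cm}. So the relators to be evaluated in $G$ are $(R_0r_1)^4$, $(R_0r_2r_1)^4$ and $U^3$, where
\[ U=R_0r_1R_0r_2r_1=(\omega z+a-b\omega^2,\ w+b\omega-a). \]
By Lemma~\ref{tools}(a), $T$ is generated by the images of
\[ (2a+b)(1,-1),\qquad(a+2b)(1,-1),\qquad(0,3(b\omega-a)). \]
The subgroup $D\cap P=\gen{g^2}$ has normalizer $PD$. So (V) holds if and only if $P\not\subseteq G_o$, that is, if and only if $Uo\notin T$.

If $a\equiv b\pmod3$, then $T\subseteq3\Z[\omega]^2$ and $Uo\notin T$. Otherwise $T$ contains $(1,-1)$, hence $(1-\omega)\Z[\omega]^2$, and hence $Uo$.

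\smallskip
For $[0,0,2]$ take
\begin{equation}\label{e8}
\begin{gathered}
r_0x=(x_1,-x_2,-x_3,-x_4),\qquad r_2x=(-x_1,x_4,x_3,x_2),\\
gx=(-x_4,x_1,x_2,x_3),\qquad e=(0,a,b,a),
\end{gathered}
\end{equation}
with coprime integers $a,b$. Let $\rho_k$ change the sign of $x_k$. Since $g^4=-1$, the group $G$ is generated by $D$ and $x\mapsto\rho_1x+e$. The conjugates of this map under $\gen g$ include $x\mapsto\rho_kx+g^{k-1}e$ for $k=1,\dots,4$.

The group $G_*$ has order $128$. Over $D$ it is defined by $\rho_1^2=1$, by the relations that $\rho_1$ commutes with $r_2,g^4,\rho_2,\rho_3$, and by $\rho_1\rho_2\rho_3\rho_4=g^4$. So $T$ is generated by the images of
\[ 2e,\qquad(2a,2a,0,0),\qquad(2b,0,2b,0),\qquad(2a+b)(1,1,1,1). \]
If $b$ is odd, all coordinates of a vector of $T$ have the same parity. If $b$ is even, each vector of $T$ is twice an integral vector with even coordinate sum. In either case $T$ contains none of the translation parts
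\[ (0,a,b,a),\qquad(a,a,a+b,a+b),\qquad(b,0,b,2a) \]
of $\rho_1$, $\rho_1\rho_2$, $\rho_1\rho_3$. Up to sign and conjugation by $\gen g$, these three represent all diagonal elements other than $\pm1$. As $G_*=\gen{\rho_1,\dots,\rho_4}D$, (V) holds for all $a,b$.

\begin{theorem}\label{lastthm}
Let $5\nmid|G_*|$. The only apeirohedron of type {\rm V} has symbol $[0,0,1]$. Those of type {\rm VI} are given by \eqref{e6} with $a\equiv b\pmod3$ and $a\ne b$, and by \eqref{e8} with any coprime $a,b$.
\end{theorem}

\section{The enumeration}\label{enum}

Table~\ref{tab} combines Theorems~\ref{reflthm}, \ref{icothm}, \ref{twothm} and \ref{lastthm}. A term $n+n$ counts $n$ entries and their Petrie duals. The Petrie duals in types III, IV and V have mirror vectors $(1,2,2)$, $(1,2,3)$ and $(1,2,1)$, respectively.

In type II we give the class of $g$, followed by the unordered pair of the other two classes. A pair of equal classes gives one self-Petrie apeirohedron. A pair of distinct classes gives two apeirohedra, which are Petrie duals of each other.

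\begin{table}[htb]
\small
\[
\begin{array}{|c|c|l|c|}\hline
\text{type}&\text{mirror vector}&\text{symbols}&\text{number}\\ \hline\hline
\mathrm I&(2,1,2)&(0,0,0),\ (0,\pm1,0),\ (1,0,0),\ (0,0,1),\ (1,1,1)&6\\ \hline
\mathrm{II}&(2,2,2)&(3,3):\ \{\Phi_8,\Phi_{12}\}&2\\
&&(4,4):\ \{\Phi_8,\Phi_8\},\ \{(3,6),\Phi_{12}\}&3\\
&&(2,3):\ \{\Phi_{12},\Phi_{12}\}&1\\
&&(2,4):\ \{\Phi_8,\Phi_8\}&1\\
&&(2,6):\ \{(3,6),(3,6)\},\ \{\pm\Phi_5,\pm\Phi_5\}&5\\
&&(3,6):\ \{(4,4),\Phi_{12}\},\ \{\pm(1,3),(3,6)\}&6\\
&&\Phi_5:\ \{(1,3),\pm\Phi_5\},\ \{(2,6),\Phi_5\}&6\\
&&\Phi_8:\ \{(4,4),\Phi_8\},\ \{\pm(1,4),\Phi_8\},\ \{\pm(3,3),\Phi_{12}\}&10\\
&&\Phi_{12}:\ \{\pm(3,3),\Phi_8\}&4\\ \hline
\mathrm{III}&(3,2,2)&[0,0,1],\ [0,0,2],\ [-1,0,1],\ [0,-1,1]&4+4\\ \hline
\mathrm V&(2,2,1)&[0,0,1],\ [0,1,1]&2+2\\ \hline\hline
\mathrm{IV}&(2,2,3)&\text{families with real }\lambda\text{, as in Theorem~\ref{reflthm}}&8+8\\ \hline
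\mathrm{VI}&(1,2,2)&[0,1,1]\text{ with }15\mid4a+b&1+1\\
&&[0,0,1]\text{ with }3\mid a-b,\ a\ne b&1\\
&&[0,0,2]\text{ with any coprime }a,b&1\\ \hline
\end{array}
\]
\caption{The regular apeirohedra in $\E^4$ with an irreducible group. The entries of types IV and VI are families.}\label{tab}
\end{table}

The type and the symbol are similarity invariants. Only scalars commute with $G_*$, so distinct values of $\lambda$, or of the ratio $a:b$, also give dissimilar apeirohedra. Together with Theorem~\ref{blends}, this proves our main result.

\begin{theorem}\label{main}
Up to similarity, the regular apeirohedra that span $\E^4$ are the following.
\begin{itemize}
\item[(a)] Those with an affinely irreducible group are listed in Table~\ref{tab}. There are exactly 56 individual apeirohedra, 16 families with a real parameter, and 4 families with a rational parameter.
\item[(b)] Those with an affinely reducible group are the blends of Theorem~\ref{blends}. They form 64 one-parameter families, six two-parameter families, and six further one-parameter families for each rational $s>2$. The parameters are the relative sizes of the components.
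\end{itemize}
\end{theorem}

This is a classification up to similarity. We have not determined which of the apeirohedra are combinatorially isomorphic.

\end{document}
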